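# The exponent 4/3 for weakly coupled dimer layers in spin ice and on the cubic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moessner and Sondhi predicted in 2003 that in spin ice, as the kagome ice plateau is approached, string defects of fugacity $z$ have density $z^{4/3}$. We prove this up to a logarithmic factor. We show that the same exponent governs the dimer model on $\mathbb Z^3$. As a consequence, at depth $\varepsilon$ below a face of the octahedron of mean currents, the entropy of three-dimensional dimer coverings exceeds that of lozenge tilings by $(\frac38+o(1))\,\varepsilon\log(1/\varepsilon)$.

## 1. Introduction

The hexagonal lattice has black vertices $b_x$ and white vertices $w_x$, $x\in\mathbb Z^2$. The vertex $b_x$ is joined to $w_{x+e_i}$ by an edge of weight $a_i>0$, where $e_0=(0,0)$, $e_1=(1,0)$ and $e_2=(0,1)$. The edges of a matching are called *dimers*, and the vertices it misses are called *monomers*. The free energy per dimer of perfect matchings is [KOS]

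$$p(a)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\log|\hat K(k)|\,dk,\qquad \hat K(k):=a_0+a_1e^{ik_1}+a_2e^{ik_2}.\tag{1.1}$$

We call $a=(a_0,a_1,a_2)$ *liquid* if it satisfies the strict triangle inequalities.

Take a copy of this lattice for each $k\in\mathbb Z$, and connect these *layers* by new edges called *bridges*. Joining $b^k_x$ to $w^{k-1}_x$ produces the diamond lattice. Joining $b_x^k$ to all three vertices $w^{k-1}_{x-e_i}$ produces $\mathbb Z^3$: if $\mathbf u_0,\mathbf u_1,\mathbf u_2$ is the standard basis, put

$$b^k_x=2k\mathbf u_0+x_1(\mathbf u_1-\mathbf u_0)+x_2(\mathbf u_2-\mathbf u_0),\qquad w_x^k=b_x^k+\mathbf u_0 .$$

We consider one model on each lattice.

In the *ice model*, the edges of the diamond lattice are oriented so that two point into each vertex. We record the edges pointing from black to white, which form a subgraph with all degrees 2. A *defect* is a bridge missing from this subgraph.

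In the *dimer model*, a configuration is a perfect matching of $\mathbb Z^3$, and a *defect* is a bridge belonging to it.

In both models the weight of a configuration is the product of the weights $a_i$ of its edges within layers, times a factor $z>0$ for each defect. Let $\mathbb T$ be a torus obtained by making $x_1$, $x_2$ and $k$ periodic. Denote by $|\mathbb T|$ its number of black vertices and by $Z_{\mathbb T}$ the total weight of its configurations. The *pressure* and the *density of defects* are

$$P(a,z):=\lim\frac{\log Z_{\mathbb T}}{|\mathbb T|},\qquad \rho(a,z):=z\frac{\partial P}{\partial z}.\tag{1.2}$$

The limit is taken as all three periods grow, and exists by Lemma 2.1. Since $P$ is convex in $\log z$, it has one-sided derivatives, and either may be used in (1.2). At $z=0$ both models fall apart into independent layers of dimers.

The ice model with $a=(1,1,1)$ and $z=e^{-8\mathfrak h/3}$ is nearest-neighbor spin ice, with the ice rule enforced, in a magnetic field along $[111]$. Here $\mathfrak h$ is the moment of a spin times the field, divided by the temperature. The magnetization per spin is $(1-2\rho)/3$, and the value $1/3$ is the *kagome ice plateau*. Mean field theory gives $\rho\approx z$. Moessner and Sondhi [MS] predicted instead that

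$$\rho\approx z^{4/3}=e^{-32\mathfrak h/9}.\tag{1.3}$$

Isakov, Raman, Moessner and Sondhi [IRMS] recovered (1.3) by a renormalization group calculation, and observed the crossover from $8/3$ to $32/9$ in simulations. To our knowledge no proof has been given.

The heuristic reason for (1.3) is the following. Defects line up in strings crossing all layers, and each string leaves a black and a white monomer in each layer. If the strings are a distance $\ell$ apart, each has $\ell^2$ ways to continue. Each way costs $z$ times the correlation of two monomers, which by the law of Fisher and Stephenson [FS] is about $\ell^{-1/2}$. Balance occurs when $z\ell^{3/2}\approx1$. Rigorous results on such correlations, for instance those of Ciucu [Ci] for triangular holes of side two and of Dubédat [D] for monomers, concern a fixed number of holes. For (1.3) one needs a positive density of them.

Our main result is the following.

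**Theorem 1.1.** *Let $a$ be liquid. For both the ice model and the dimer model, and all sufficiently small $z$,*

$$\frac{c\,z^{4/3}}{\log^8(1/z)}\le P(a,z)-p(a)\le Cz^{4/3},\qquad \frac{c\,z^{4/3}}{\log^9(1/z)}\le\rho(a,z)\le Cz^{4/3}.\tag{1.4}$$

*The constants $c,C>0$ and the range of $z$ are uniform on compact sets of liquid weights. In particular, the magnetization of spin ice is $\frac13-\exp\left(-\frac{32}9\mathfrak h+O(\log\mathfrak h)\right)$ as $\mathfrak h\to\infty$.*

The same exponent appears for the uniform dimer model on $\mathbb Z^3$. The *mean current* of a random perfect matching, invariant under color-preserving translations, is the expected vector from a black vertex to its partner. It lies in the octahedron $|s_0|+|s_1|+|s_2|\le1$. Let $\operatorname{ent}(s)$ be the largest entropy per dimer at mean current $s$.

Chandgotia, Sheffield and Wolfram [CSW] proved that this concave function governs limit shapes and large deviations in three dimensions. No formula is known for it inside the octahedron. On the face $t_i\ge0$, $t_0+t_1+t_2=1$, no bridges are used, and it equals the entropy of lozenge tilings [CKP], [KOS]:

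$$\operatorname{ent}(t)=-\frac1\pi\sum_{i=0}^2\int_0^{\pi t_i}\log(2\sin\theta)\,d\theta.\tag{1.5}$$

We determine the leading correction as one moves into the interior.

**Theorem 1.2.** *Uniformly for $t$ in compact subsets of the open face $t_i>0$, $\sum t_i=1$, we have as $\varepsilon\to0^+$*

$$\operatorname{ent}((1-\varepsilon)t)=\operatorname{ent}(t)+\frac38\,\varepsilon\log\frac1\varepsilon+O\Big(\varepsilon\log\log\frac1\varepsilon\Big).\tag{1.6}$$

By symmetry the same holds at all eight faces.

**Remark 1.3.** The upper bounds, prepared in Sections 2 and 3, lose only a constant. The logarithms in the lower bounds come from Proposition 6.1, where the pairs of monomers must be slightly shorter than their spacing. We expect that they can be removed, but do not prove this.

Throughout, $c$ and $C$ denote positive constants that depend only on a compact set of liquid weights. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

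## 2. Two inequalities for the pressure

For a translation invariant probability measure $\mu$ on configurations, let $h(\mu)$ be its entropy and $U(\mu)$ the mean logarithm of the weight, both per black vertex. We use a standard consequence of the subadditivity of entropy: if invariant measures on growing tori converge locally to $\mu$, the limit superior of their entropies per black vertex is at most $h(\mu)$.

The next lemma rests on the inequality for double covers due to Csikvári [Cs]. See [CI] for factors and orientations, and [He] for a recent application to the dimer constant of $\mathbb Z^3$. We prove the version we need.

**Lemma 2.1.** *For both models the limit in (1.2) exists, and*

$$P=\inf_{\mathbb T}\frac{\log Z_{\mathbb T}}{|\mathbb T|}=\sup_\mu\,\big(h(\mu)+U(\mu)\big).$$

*Proof.* Let $d=1$ for dimers and $d=2$ for ice. For $\delta>0$, let $Z_{\mathbb T}(\delta)$ be the sum, over all subgraphs $F$ with degrees at most $d$, of the weight of $F$ times $\delta^{d|\mathbb T|-|F|}$. We claim that for every double cover $\mathbb T'$ of $\mathbb T$,

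$$Z_{\mathbb T'}(\delta)\le Z_{\mathbb T}(\delta)^2.\tag{2.1}$$

Label the two sheets over each vertex by $\pm1$. Put $s_e=-1$ if the edge $e$ exchanges them, and $s_e=1$ otherwise. Fix the projection to $\mathbb T$, with multiplicities, of a subgraph of $\mathbb T'$; this fixes its weight. A lift is then a choice, for each edge $e$ of multiplicity one, of a sheet $\epsilon_e$ at its black end. The sheet at its white end is $s_e\epsilon_e$.

Consider the indicator of the degree constraints over one vertex, as a function of the sheets of the edges of multiplicity one there. It is either constant or, for two, three or four such edges respectively,

$$\tfrac12(1-E_2),\qquad \tfrac14(3-E_2),\qquad \tfrac18(3-E_2+3E_4),$$

where $E_j$ is the elementary symmetric polynomial. In each case only monomials of even degree $2j$ occur, with sign $(-1)^j$.

Multiply these indicators and sum over $\epsilon$. The surviving terms are indexed by edge sets $J$, chosen at both the black and the white ends. Each color contributes the sign $(-1)^{|J|/2}$. Hence the number of lifts is a combination of the products $\prod_{e\in J}s_e$, with nonnegative coefficients that do not depend on the cover. It is largest for the trivial cover, which proves (2.1).

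Let $\mathbb T_j$ be obtained from $\mathbb T$ by multiplying all periods by $2^j$. Restrict $\mu$ to the edges inside a fundamental box of $\mathbb T_j$. This gives a random subgraph of $\mathbb T_j$ with degrees at most $d$, with $(d-o(1))|\mathbb T_j|$ edges, and with entropy $(h(\mu)+o(1))|\mathbb T_j|$. By Jensen's inequality and (2.1),

$$h(\mu)+U(\mu)\le\liminf_j\frac{\log Z_{\mathbb T_j}(\delta)}{|\mathbb T_j|}\le\frac{\log Z_{\mathbb T}(\delta)}{|\mathbb T|}.$$

Letting $\delta\to0$ shows that the supremum in the statement is at most the infimum. Taking local limits of the Gibbs measures of growing tori shows that $\limsup|\mathbb T|^{-1}\log Z_{\mathbb T}$ is at most the supremum. ∎

Both lattices have automorphisms that preserve the bridges and permute the three kinds of layer edges. So by Lemma 2.1, $P$ is symmetric in $a_0,a_1,a_2$. We assume from now on that $a_0\le a_1$ and $a_0\le a_2$.

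Consider a single layer with periods $L$ and $R$. Let $Z(S,S')$ be the total weight of its matchings with black monomers $S$ and white monomers $S'$. Put $Z=Z(\emptyset,\emptyset)$ and

$$\chi_{L,R}:=1+\sum_{v\text{ white}}\frac{Z(u,v)}{Z}.$$

This does not depend on the black vertex $u$, and is unchanged if the roles of the colors are exchanged.

It was observed in [IRMS] and [BLG] that a sample of small cross-section contains no strings. The following lemma is a rigorous form of this.

**Lemma 2.2.** *There is a constant $C_0$ such that, for both models, $C_0z\chi_{L,R}\le1$ implies $P(a,z)\le (LR)^{-1}\log Z$.*

*Proof.* We use the classical exchange along alternating paths (see e.g. [HL]). Let $u\in S$, and superimpose a perfect matching and a matching counted by $Z(S,S')$. The alternating path starting at $u$ ends at some $v\in S'$. Exchanging the two matchings along it is injective and preserves weight. Therefore

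$$Z\cdot Z(S,S')\le\sum_{v\in S'}Z(u,v)\,Z(S\setminus u,S'\setminus v),$$

and by induction

$$\sum_{S'}Z(S,S')\le\chi_{L,R}^{|S|}\,Z.\tag{2.2}$$

The same holds with the colors exchanged.

In the ice model, the ends of the defects have degree 2 in their layer, and all other vertices have degree 1. Fix the set $S$ of black vertices of degree 2, and let $n=|S|$. Delete one edge at each vertex of $S$. The white vertices of degree 0 now form a subset $W$ of the ends of the deleted edges, and equally many white vertices have degree 2. Delete one edge at each of the latter. What is left is a matching with white monomers $W$.

There are at most $3^n$ choices for the first deleted edges and $2^n$ for $W$. Given the matching, there are at most $3^n$ choices for the remaining deleted edges. By (2.2), the layer configurations with given $S$ have total weight at most $(C\chi_{L,R})^nZ$.

In both models the number $n$ of defects is the same between any two consecutive layers. The configuration in one layer determines the black ends of the defects in the next, in at most $3^n$ ways. Summing layer by layer over a torus with $L'$ layers, we get

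$$Z_{\mathbb T}\le Z^{L'}\sum_n\binom{LR}{n}(C_0z\chi_{L,R})^{nL'}\le 2^{LR}Z^{L'}.$$

Apply Lemma 2.1 and let $L'\to\infty$. ∎

## 3. The sum of monomer correlations on a cylinder

**Proposition 3.1.** *For every large $L_0$ there is $L\in\{L_0,2L_0\}$ such that*

$$\lim_{R\to\infty}\frac{\log Z}{LR}=p(a)+O(L^{-2}),\qquad\limsup_{R\to\infty}\chi_{L,R}\le CL^{3/2}.$$

The proof requires a lattice version of an estimate of Lenard and Szegő [L]. We derive it from the strong Szegő theorem in its monotone form [S, Chapters 2 and 6]: if $V=\sum V_ke^{ik\theta}$ is real and smooth, the Toeplitz determinant of any order $n$ with symbol $e^V$ is at most

$$\exp\Big(nV_0+\sum_{k\ge1}k|V_k|^2\Big).\tag{3.1}$$

**Lemma 3.2.** *Let $\xi_y=e^{2\pi iy/L}$ and $2\le n\le(1-c)L$. If $x,x'\in\mathbb Z_L$ are at cyclic distance $\delta$, then*

$$\det\Big(\frac1L\sum_{y\in\mathbb Z_L}|\xi_y-\xi_x|\,|\xi_y-\xi_{x'}|\,\xi_y^{\,j-k}\Big)_{j,k=1}^{n-1}\le \frac{CL}{\sqrt{1+\delta}}.$$

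*Proof.* Let $f(\theta)=|1-e^{i\theta}|$. Let $J$ be the Jackson kernel, that is, the probability density on $[-\pi,\pi]$ proportional to $(\sin(L_1\phi/2)/\sin(\phi/2))^4$, with $L_1=\lfloor(L-n)/4\rfloor$. It has degree less than $2L_1$ and satisfies $J(\phi)\le CL(1+L|\phi|)^{-4}$. For $\theta,\phi\in[-\pi,\pi]$,

$$\tfrac12\big(f(\theta+\phi)+f(\theta-\phi)\big)=\max\big(f(\theta)\cos\tfrac\phi2,\ f(\phi)\cos\tfrac\theta2\big)\le f(\theta)+|\phi|\,1_{|\phi|>|\theta|}.$$

Hence the trigonometric polynomial $\tilde f=(f*J)/\int J(\phi)\cos\frac\phi2\,d\phi$ satisfies

$$f\le\tilde f\le(1+CL^{-2})f+CL^{-1}(1+L|\theta|)^{-2}.$$

Put $q=1-1/L$. Then $|1-qe^{i\theta}|^2=L^{-2}+qf^2$ and $\operatorname{Re}\,(1-qe^{i\theta})^{-1}\ge\frac12+cL(1+L|\theta|)^{-2}$. It follows that, for a suitable constant $C_1$,

$$\tilde f\le e^{W},\qquad W(\theta):=\operatorname{Re}\Big(\log(1-qe^{i\theta})+\frac{C_1/L}{1-qe^{i\theta}}\Big).$$

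The determinant in the statement is a Gram determinant, so it increases with the symbol. Replace the two translates of $f$ in it by translates of $\tilde f$. The summands then have degree less than $L$, so the averages over $y$ equal integrals over the circle.

Now replace $\tilde f$ by $e^W$ and apply (3.1). We have $W_0=C_1/L$ and $W_k=\frac12q^k(C_1/L-1/k)$ for $k\ge1$. With $\theta=2\pi\delta/L$, the exponent in (3.1) is therefore

$$\frac12\sum_{k\ge1}\frac{q^{2k}(1+\cos k\theta)}k+O(1)=-\frac12\log\big((1-q^2)\,|1-q^2e^{i\theta}|\big)+O(1).$$

Since $|1-q^2e^{i\theta}|\ge c(1+\delta)/L$, the lemma follows. ∎

*Proof of Proposition 3.1.* Between rows $j-1$ and $j$, record the set $X\subset\mathbb Z_L$ of columns in which the edge of weight $a_2$ is absent. From one row to the next, each element of $X$ stays, with weight $a_0$, or moves one step left, with weight $a_1$, without collisions. Thus $Z=a_2^{LR}\operatorname{tr}\mathbf T^R$, where on sets of size $n$ the transfer matrix $\mathbf T$ is the $n$th exterior power of $(a_0+a_1\Sigma)/a_2$. Here $\Sigma$ is the cyclic shift with one entry multiplied by $(-1)^{n-1}$.

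In particular $\mathbf T$ is normal. Its eigenvalues on sets of size $n$ are the products of $(a_0+a_1e^{ik})/a_2$ over $n$ distinct solutions $k\in(-\pi,\pi]$ of $e^{ikL}=(-1)^{n-1}$.

The function $\mathcal E(k)=\log(|a_0+a_1e^{ik}|/a_2)$ is even and strictly decreasing on $[0,\pi)$. Since $a$ is liquid, it has a simple zero $\pi y_*\in(0,\pi)$. The unique eigenvalue $\lambda_n$ of largest modulus on sets of size $n$ comes from the $n$ values of $k$ nearest to 0. It is positive, and its unit eigenvector is the Vandermonde product

$$\Omega(X)=L^{-n/2}\prod_{\{x,y\}\subset X}|\xi_x-\xi_y|.$$

Now $\log\lambda_n$ is a midpoint sum. Put $g(y)=\int_0^y\mathcal E(\pi s)\,ds$. For $n/L\le(1+y_*)/2$ the Euler–Maclaurin formula gives

$$\log\lambda_n=Lg(n/L)+O(L^{-1}),\qquad\log\frac{\lambda_{n+1}}{\lambda_n}=\mathcal E\Big(\frac{\pi(n+1/2)}L\Big)+O(L^{-2}).$$

For larger $n$, monotonicity of $\mathcal E$ gives $\log\lambda_n\le Lg((n-1)/L)+C\le Lg(y_*)-cL$.

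For one of $L=L_0$ and $L=2L_0$ there is an integer $n$ with $|n-y_*L|\le1/3$. Fix these $L$ and $n$. Then $\lambda_n$ is the strictly dominant eigenvalue of $\mathbf T$, and

$$\lambda_{n\pm1}\le e^{-c/L}\lambda_n,\qquad L^{-1}\log\lambda_n=g(y_*)+O(L^{-2}).\tag{3.2}$$

Jensen's formula applied to (1.1) gives $p(a)=\log a_2+g(y_*)$. This proves the first assertion.

Let $\alpha_x$ delete $x$ from $X$, giving 0 if $x\notin X$, and let $\alpha=\sum_x\alpha_x$. A white monomer inserts $\alpha_x$ into the trace, and a black one inserts $\alpha_x^*$. Hence

$$\chi_{L,R}=1+\frac1{a_2L}\sum_{j=0}^{R-1}\frac{\operatorname{tr}(\mathbf T^{R-j}\alpha\mathbf T^j\alpha^*)}{\operatorname{tr}\mathbf T^R}.$$

Split each of the two powers of $\mathbf T$ into its parts on $\Omega$ and on $\Omega^\perp$. The term with both parts on $\Omega$ vanishes, as $\alpha$ changes the size of $X$. The term with both on $\Omega^\perp$ is exponentially small in $R$. By (3.2), the other two give

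$$\limsup_{R\to\infty}\chi_{L,R}\le1+\frac CL\sum_{j\ge0}e^{-cj/L}\big(\|\alpha\Omega\|^2+\|\alpha^*\Omega\|^2\big).$$

We have $\|\alpha^*\Omega\|^2=\|\alpha\Omega\|^2+L-2n$. By the Cauchy–Binet formula, $\langle\alpha_x\Omega,\alpha_{x'}\Omega\rangle$ is $1/L$ times the determinant in Lemma 3.2. Summing over $x$ and $x'$ gives $\|\alpha\Omega\|^2\le CL^{3/2}$, and the second assertion follows. ∎

## 4. A determinant for one pair of monomers

Write $\mathbf 1=e_1+e_2$, and let

$$G(y)=\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\frac{e^{ik\cdot y}}{\hat K(k)}\,dk .$$

Fix $r\ge1$ and $\eta\in[\frac13,\frac23]$ with $r\eta\in\mathbb Z$. Call a path $x_i=(i-t_i,t_i)$, $i\in\mathbb Z$, with steps $e_1$ and $e_2$ *admissible* if $t_0=0$, $t_r=r\eta$ and $|t_i-i\eta|\le1$ for all $i$. An example is $t_i=\lfloor i\eta\rfloor$.

We view the path as a sequence of hexagons, where $x$ stands for the hexagon with opposite vertices $b_x$ and $w_{x+\mathbf 1}$. Between $x_0$ and $x_r$ it crosses the edges $b_{x_{i+1}}w_{x_i+\mathbf 1}$, $0\le i<r$. We call these the *cut* from $b_{x_0}$ to $w_{x_r+\mathbf 1}$. The weight $\omega_i$ of the $i$th edge is $a_2$ for a step $e_1$, and $a_1$ for a step $e_2$. Define

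$$M:=\Big(G(x_i+\mathbf 1-x_j)-\frac{\delta_{j,i+1}}{2\omega_i}\Big)_{i,j=0}^r,\qquad\Delta:=|\det M|\prod_{i=0}^{r-1}2\omega_i .\tag{4.1}$$

We will see in Section 6 that $\Delta$ is the contribution of the two monomers $b_{x_0}$ and $w_{x_r+\mathbf 1}$, and that $M^{-1}$ controls their interaction with other pairs.

**Proposition 4.1.** *For all sufficiently large $r$ and all admissible paths,*

$$c\,r^{-1/2}\le\Delta\le Cr^{-1/2},\qquad\|M^{-1}\|\le C\log^2r.$$

In this section we transform $M$ into a Toeplitz matrix with corrections near its first rows and last columns. The proof is completed in Section 5.

Parametrize the line $a_0+a_1z_1+a_2z_2=0$ by $z_1=a_0s/a_1$ and $z_2=-a_0(1+s)/a_2$. Then $|z_1|=|z_2|=1$ at exactly two points $s=\zeta,\bar\zeta$, where $\operatorname{Im}\zeta>0$. Put

$$f_i(s)=z_1^{\,i-t_i}z_2^{\,t_i},\qquad\varphi(s)=\frac{s\,(1+1/s)^\eta}{\beta},\qquad \beta=\frac{a_1^{1-\eta}a_2^{\eta}}{a_0}\ge1 .$$

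For $i\ge0$, $f_i$ is a polynomial of degree exactly $i$, and $f_r=\pm\varphi^r$.

The function $\varphi$ is analytic off $[-1,0]$, and on that segment $|\varphi|\le(1-\eta)^{1-\eta}\eta^\eta<3/5$. So $\varphi$ is a proper map of $\{|\varphi|>3/5\}$ onto $\{|\xi|>3/5\}$, with $\infty$ included in both. Its only pole is a simple one at $\infty$, so it is a conformal bijection. Denote its inverse by $\psi$.

The analytic curve $\Gamma=\{|\varphi|=1\}$, oriented counterclockwise, surrounds $[-1,0]$ and passes through $\zeta$ and $\bar\zeta$. We have

$$\varphi(\zeta)=e^{i\kappa},\qquad\kappa=(1-\eta)\arg\zeta+\eta\arg(1+\zeta)\in[c,\pi-c].$$

Let $\Gamma_1$ be the arc of $\Gamma$ from $\zeta$ to $\bar\zeta$, and $\Gamma_2$ the remaining arc. Let $\sigma=1$ on $\Gamma_1$ and $\sigma=-1$ on $\Gamma_2$. On the circle $\xi=e^{i\theta}$, $|\theta|\le\pi$, this means that $\sigma=-1$ exactly when $|\theta|<\kappa$. Put

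$$\tau(j)=\frac1{2\pi}\int_{-\pi}^{\pi}\sigma\,e^{i(j+1)\theta}d\theta .$$

The doubly infinite matrix $\mathcal T=(\tau(k-l))$ is unitary, and $|\tau(j)|\le C/(1+|j|)$. Let $T$ be its section on the indices $0,\dots,r$.

For any matrix $Y$ write $Y^\sharp_{kl}=Y_{r-l,r-k}$. This operation reverses products and fixes Toeplitz matrices.

**Lemma 4.2.** *There are matrices $E=(E_{ik})_{0\le i\le r,\,k<0}$ and $F=(F_{lj})_{l>r,\,0\le j\le r}$, with*

$$|E_{ik}|\le C(3/4)^{i-k},\qquad|F_{lj}|\le C(3/4)^{l-j},$$

*such that the $(r+1)\times(r+1)$ matrix*

$$N=T+E\mathcal T+\mathcal TF+E\mathcal TF\tag{4.2}$$

*satisfies $c|\det N|\le\Delta\le C|\det N|$ and $\|M^{-1}\|\le C\|N^{-1}\|$. Each product in (4.2) uses the appropriate block of $\mathcal T$. Replacing the path by its reversal $x_r-x_{r-i}$ replaces $E,F,N$ by $F^\sharp,E^\sharp,N^\sharp$.*

*Proof.* Let $\gamma=a_0/(a_1a_2)$. Evaluating the integral over $k_2$ by residues and deforming the remaining contour, we find

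$$G(y+\mathbf 1)=\frac{\gamma}{2\pi i}\int_{\Gamma_1}z_1^{y_1}z_2^{y_2}\,ds\quad(y_2\ge0),\qquad G(y+\mathbf 1)=-\frac{\gamma}{2\pi i}\int_{\Gamma_2}z_1^{y_1}z_2^{y_2}\,ds\quad(y_2<0).$$

The ratio $f_i/f_j$ is a polynomial for $j\le i$, and is $O(s^{-2})$ for $j\ge i+2$. Therefore

$$\frac1{2\pi i}\oint_\Gamma\frac{f_i}{f_j}\,ds=\nu_i\,\delta_{j,i+1},\tag{4.3}$$

where $\nu_i=a_1/a_0$ for a step $e_1$ and $\nu_i=-a_2/a_0$ for a step $e_2$. As $\gamma|\nu_i|=1/\omega_i$, these formulas combine to give

$$M_{ij}=\frac\gamma2\cdot\frac1{2\pi i}\oint_\Gamma\sigma\,\frac{f_i}{f_j}\,ds.\tag{4.4}$$

As in the construction of Faber polynomials, substitute $s=\psi(\xi)$ and expand at infinity:

$$\sqrt{\psi'}\,f_i=\sum_{k\le i}\mathcal A_{ik}\,\xi^k,\qquad\frac{\sqrt{\psi'}}{f_j}=\sum_{l\ge j}\mathcal B_{lj}\,\xi^{-l}.$$

The function $f_i/\varphi^i=\pm\big((a_1/a_2)(1+1/s)\big)^{t_i-i\eta}$ and its reciprocal are uniformly bounded for $|\xi|\ge2/3$, and so is $\psi'$. By Cauchy's estimates, the entries of the lower triangular matrices $\mathcal A$ and $\mathcal B$ at distance $j$ from the diagonal are at most $C(2/3)^j$.

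Let $A$ and $B$ be their sections on $0,\dots,r$. Identity (4.3) reads $\sum_k\mathcal A_{ik}\mathcal B_{k+1,j+1}=\nu_i\delta_{ij}$. A product of lower triangular matrices can be restricted to any interval of indices. Hence $A^{-1}$ and $B^{-1}$ are, up to the factors $\nu_i$, sections of $\mathcal B$ and $\mathcal A$, and they obey the same bound on their entries.

By (4.4), $M$ is the section of $\frac\gamma2\mathcal{ATB}$. So $M=\frac\gamma2ANB$, with $N$ as in (4.2) and

$$E=A^{-1}(\mathcal A_{ik})_{0\le i\le r,\,k<0},\qquad F=(\mathcal B_{lj})_{l>r,\,0\le j\le r}\,B^{-1}.$$

This gives the bounds on $E$, $F$ and $M^{-1}$. Next, $\mathcal A_{ii}\mathcal B_{ii}=\psi'(\infty)=\beta$ and $\prod\omega_i=(\gamma\beta)^{-r}$. Hence $\Delta=\frac12\gamma\beta\,|\det N|$.

The reversed path is admissible, has the same $\varphi$, and has the functions $\pm\varphi^r/f_{r-i}$ in place of $f_i$. Its matrices are therefore $\pm\mathcal B^\sharp$ and $\pm\mathcal A^\sharp$, which gives the last assertion. ∎

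## 5. Cauchy matrices

We separate the two jumps of $\sigma$, as is customary for Toeplitz determinants with singularities (see [B]). The function $\sigma e^{i\theta}$ is the product of two $2\pi$-periodic functions, equal to $e^{i\theta/2}$ on $(\kappa,\kappa+2\pi)$ and on $(-\kappa,-\kappa+2\pi)$ respectively. Hence

$$\tau=\tau_+*\tau_-,\qquad\tau_\pm(j)=\frac{i\,e^{\pm i(j+1/2)\kappa}}{\pi(j+1/2)}.\tag{5.1}$$

In this section $n=r+1$. The matrices $T_\pm=(\tau_\pm(k-l))_{k,l=0}^r$ are sections of unitary matrices. Up to diagonal unitary factors, both equal

$$\mathsf C=\Big(\frac1{\pi(k-l+1/2)}\Big)_{k,l=0}^{r}.$$

Put $\varrho_k=(k+1)/(n-k)$, and let $\Lambda$ be the diagonal matrix with entries $\Lambda_k=(n\varrho_k)^{1/4}$. Then

$$(k+1)^{1/4}\le\Lambda_k\le(k+1)^{1/2},\qquad\Lambda\Lambda^\sharp=n^{1/2}I.\tag{5.2}$$

**Lemma 5.1.** *We have*

$$cn^{-1/4}\le\det\mathsf C\le Cn^{-1/4},\qquad\|\mathsf C^{-1}\|\le C\log n,\qquad\|\Lambda\mathsf C^{-1}\Lambda^{-1}\|\le C.$$

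*Proof.* Cauchy's determinant formula and Wallis' product give

$$\log\det\mathsf C=\sum_{j\ge1}\min(j,n)\log\Big(1-\frac1{4j^2}\Big)=-\frac14\log n+O(1).$$

The formula for the inverse of a Cauchy matrix gives

$$(\mathsf C^{-1})_{lk}=\frac{q_l\,q_{r-k}}{\pi(k-l+1/2)},\qquad q_l=\frac{\Gamma(l+\frac12)\,\Gamma(n-l+\frac12)}{\Gamma(l+1)\,\Gamma(n-l)}.$$

Here $q_l$ is comparable to $\varrho_l^{-1/2}$, and $q_{r-k}$ to $\varrho_k^{1/2}$. So it suffices to bound the matrix with entries $(\varrho_k/\varrho_l)^\alpha/(k-l+\frac12)$, by $C\log n$ for $\alpha=\frac12$ and by $C$ for $\alpha=\frac14$. For $\alpha=0$ its norm is at most $\pi$, so we may subtract that case.

Put $u_k=\log\varrho_k$ and $m_k=\frac1{k+1}+\frac1{n-k}$. A direct calculation shows that

$$2\sinh\frac{u_k-u_l}2=(k-l)\sqrt{m_km_l}.$$

Therefore

$$\Big|\frac{(\varrho_k/\varrho_l)^\alpha-1}{k-l+1/2}\Big|\le C\sqrt{m_km_l}\;e^{-(1/2-\alpha)|u_k-u_l|}.$$

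Since $u_{k+1}-u_k\ge m_k/2$ and $m_k\le2$, the measure $\sum m_l\delta_{u_l}$ gives bounded mass to every unit interval. Its total mass is $O(\log n)$. Schur's test with the vector $(\sqrt{m_k})$ gives both bounds. ∎

By (5.1), $T=T_+T_-+H+H'$, where $H$ and $H'$ collect the terms of the convolution whose intermediate index is less than 0 and greater than $r$ respectively. Set

$$N_0=T_+T_-,\qquad Y=H+E\mathcal T,\qquad Y'=H'+\mathcal TF.$$

Then

$$N=N_0+Y+Y'+E\mathcal TF.\tag{5.3}$$

Applying $\sharp$ turns (5.3) into the same decomposition for the reversed path, with $T_+$ and $T_-$ interchanged and with $(Y')^\sharp$ in the role of $Y$. The arguments below do not depend on the order of $T_+$ and $T_-$. So each statement about $Y$ yields one about $Y'$.

**Lemma 5.2.** *We have*

$$\|\Lambda Y\|_1\le C,\qquad\|Y'\Lambda^{-1}\|_1\le Cn^{-1/2},\qquad\|E\mathcal TF\|_1\le C/n.$$

*Proof.* Row $i$ of $E\mathcal T$ has norm at most $C(3/4)^i$, so $\|\Lambda E\mathcal T\|_1\le C$ by (5.2).

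In $H$ we separate the row and column indices by writing each reciprocal as the integral of a power. This device is used in [Ci, §3], where it is credited to Gessel and Zeilberger. We obtain

$$H_{kl}=\frac{e^{i\kappa(k+l)}}{\pi^2}\sum_{j\ge1}\frac{e^{2i\kappa j}}{(k+j+\frac12)(l+j-\frac12)}=\frac{e^{i\kappa(k+l+2)}}{\pi^2}\int_0^1\!\!\int_0^1\frac{x^{k+1/2}\,y^{l-1/2}}{1-e^{2i\kappa}xy}\,dx\,dy.$$

This expresses $H$ as an integral of matrices of rank one. The denominator is bounded away from zero, because $\kappa\in[c,\pi-c]$.

Treating $k\le n/2$ and $k>n/2$ separately, we get

$$\sum_k\Lambda_k^2x^{2k}\le C(1-x)^{-3/2}+Cn^{3/2}x^n\le C(1-x)^{-3/2}.$$

Hence

$$\|\Lambda H\|_1\le C\int_0^1(1-x)^{-3/4}dx\int_0^1\big(y(1-y)\big)^{-1/2}dy\le C.$$

This proves the first bound. By symmetry $\|Y'\Lambda^\sharp\|_1\le C$, which by (5.2) is the second. The third holds because $|(E\mathcal TF)_{ij}|\le Cn^{-1}(3/4)^{i+r-j}$. ∎

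**Lemma 5.3.** *Let $X=N_0^{-1}Y$ and $X'=Y'N_0^{-1}$. For all sufficiently large $r$, the quantities $\|X\|_1$, $\|X'\|_1$, $\|(I+X)^{-1}\|$ and $\|(I+X')^{-1}\|$ are at most $C$.*

*Proof.* By symmetry it is enough to treat $X$. Lemmas 5.1 and 5.2 give $\|\Lambda X\|_1\le C$, and in particular $\|X\|_1\le C$.

Suppose the bound on the inverse fails. Then there is a sequence of weights and admissible paths, with $r\to\infty$, and unit vectors $u$ such that $(I+X)u\to0$. The vectors $v=-Xu$ satisfy

$$\|v\|\to1,\qquad\|\Lambda v\|\le C,\qquad(I+X)v\to0.$$

Since $\|N_0\|\le1$, (5.3) and Lemma 5.2 give $Nv\to0$.

Pass to a subsequence along which $a$ and $\eta$ converge and each $x_i$ is eventually constant. By (5.2) we may also assume that $v$ converges in $\ell^2(\mathbb N)$ to a unit vector $v^\infty$. Extend $v$ to the indices $l>r$ by $Fv$, and call the result $\tilde v$. The bound on $F$ shows that $Fv\to0$, so $\tilde v\to v^\infty$.

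For each fixed $i\ge0$, in the notation of the proof of Lemma 4.2,

$$(ANv)_i=\frac1{2\pi i}\oint_{|\xi|=1}\sigma\sqrt{\psi'}\,f_i\sum_{l\ge0}\tilde v_l\,\xi^{-l}\,d\xi.$$

The left side tends to 0. On the right, $\sqrt{\psi'}f_i$ converges uniformly and $\sigma$ converges boundedly almost everywhere. Using the limiting $\psi$, $\Gamma$ and $\sigma$, define

$$g(s)=\psi'(\xi)^{-1/2}\sum_{l\ge0}v_l^\infty\,\xi^{-l},\qquad s=\psi(\xi).$$

This function belongs to the Hardy class $H^2$ of the exterior of $\Gamma$, and is finite at $\infty$. The $f_i$ span all polynomials, so $\oint_\Gamma\sigma g\,s^i\,ds=0$ for every $i\ge0$.

A function in $L^2(\Gamma)$ with this orthogonality property, on an analytic curve, is the boundary value of a function in $H^2$ of the interior (see [Du, Chapter 10]). Let $g_1$ be that function for $\sigma g$. Then $g^2$ and $g_1^2$ belong to $H^1$ of the two sides of $\Gamma$, and have the same boundary values. By Morera's theorem they form one bounded entire function.

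So $g$ and $g_1$ are constant. As $g_1=\sigma g$ on $\Gamma$ and $\sigma$ takes both signs, $g=0$. This contradicts $\|v^\infty\|=1$. ∎

*Proof of Proposition 4.1.* Let $N_1=(I+X')N_0(I+X)$. By (5.3),

$$N-N_1=E\mathcal TF-(Y'\Lambda^{-1})(\Lambda X),$$

so $\|N-N_1\|_1\le Cn^{-1/2}$.

Apply the inequality $|\det(I+X)|\le e^{\|X\|_1}$ to $I+X$ and to its inverse $I-X(I+X)^{-1}$, and likewise for $X'$. By Lemma 5.3, both $|\det(I+X)|$ and $|\det(I+X')|$ lie in $[c,C]$. By Lemma 5.1,

$$cn^{-1/2}\le|\det N_1|\le Cn^{-1/2},\qquad\|N_1^{-1}\|\le C\log^2n.$$

Since $\|N_1^{-1}(N-N_1)\|_1\to0$, the same bounds hold for $N$. Now apply Lemma 4.2. ∎

## 6. The correlation of a positive density of monomers

In this section $\ell$ is a large integer, and

$$\mathcal L=\log\ell,\qquad D=\lfloor\ell/\mathcal L^4\rfloor,\qquad m=\frac1{\ell\sqrt{\mathcal L}}.$$

We work in one layer with both periods equal to $R$, where $R$ is a multiple of $\ell$ that is sufficiently large in terms of $\ell$. Put $n=R^2/\ell^2$.

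**Proposition 6.1.** *Let $S$ consist of one black vertex with index in each box $\ell j+[0,D)^2$. Let $S'$ consist of one white vertex with index in each box $\ell j+3D\mathbf 1+[0,D)^2$. Here $j$ runs over $\mathbb Z_{R/\ell}^2$. Then*

$$\Big|\log Z(S,S')-R^2p(a)+\frac n2\log D\Big|\le Cn.\tag{6.1}$$

The function $G$ decays too slowly for the pairs to be decoupled directly. We therefore modulate the weights so as to open a spectral gap, prove (6.1) for the modulated weights, and remove the modulation by convexity. For uniform weights the modulation is the Kekulé distortion, which is well known to open a gap in graphene [HCM].

The function $\hat K$ has two zeros $\pm k^*$, and $|\hat K(k)|$ is comparable to the distance from $k$ to $\{\pm k^*\}$. The numbers $e^{ik_1^*}$ and $e^{ik_2^*}$ are non-real, and are not both purely imaginary. Hence $2k^*$ and $4k^*$ are nonzero modulo $2\pi$.

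Choose $Q\in(2\pi/R)\mathbb Z^2$ with $|Q-2k^*|\le m^2$. Change the weight of the edge $b_xw_x$ to

$$a_0+V(x):=a_0\,e^{\mu\cos(Q\cdot x)},\qquad\mu\in\{-m,m,2m\}.$$

Let $K$ be the Fourier multiplier $\hat K$, acting on functions that are periodic or antiperiodic, with period $R$, in each coordinate. Then $K+V$ is the modulated Kasteleyn matrix. All estimates below hold for each of the four boundary conditions.

We will use twice the following fact. If $\|X\|$ and $\|(I+X)^{-1}\|$ are at most $C$, then

$$\big|\log|\det(I+X)|\big|\le|\operatorname{tr}X|+C\|X\|_2^2.\tag{6.2}$$

To see this, apply $|\log(1+y)-y|\le Cy^2$ to the eigenvalues of $X+X^*+X^*X$.

**Lemma 6.2.** *We have $\|(K+V)^{-1}\|\le C/m$ and $\log|\det(K+V)|=R^2p(a)+O(n)$.*

*Proof.* Let $\mathsf P$ be the projection onto the frequencies within $m^{2/3}$ of $\pm Q/2$. We have $V=a_0\mu\cos(Q\cdot x)+O(m^2)$. Also $\hat K(-k)=\overline{\hat K(k)}$, and $\pm3Q/2$ stay away from $\pm Q/2$ modulo $2\pi$.

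So, up to an error of norm $O(m^{4/3})$, the operator $\mathsf P(K+V)\mathsf P$ is a direct sum, over the pairs of frequencies $\pm Q/2+q$, of the matrices

$$\begin{pmatrix}\alpha&a_0\mu/2\\a_0\mu/2&-\bar\alpha\end{pmatrix},\qquad\alpha=\nabla\hat K(k^*)\cdot q.$$

The columns of such a matrix are orthogonal and have length at least $a_0m/2$.

Suppose $\|f\|=1$ and $\|(K+V)f\|\le m$. Then $\|Kf\|\le Cm$, so $\|(I-\mathsf P)f\|\le Cm^{1/3}$. As $K$ commutes with $\mathsf P$, we get $\|\mathsf P(K+V)f\|\ge a_0m/2-Cm^{4/3}$. This proves the first assertion.

For the second, let $K_0$ be the multiplier equal to $m$ within distance $m$ of $\pm k^*$, and to $\hat K$ elsewhere. Comparing sums with integrals gives

$$\log|\det K_0|=R^2\big(p(a)+O(m^2)\big),\qquad\|K_0^{-1}\|_2^2\le CR^2\mathcal L.$$

Write $K+V=K_0(I+X)$, where $X=K_0^{-1}V_0$ and $V_0=K-K_0+V$. Since $\|V_0\|\le Cm$, both $X$ and $(I+X)^{-1}=I-(K+V)^{-1}V_0$ are bounded, and $\|X\|_2^2\le CR^2m^2\mathcal L=Cn$.

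The diagonal of $K_0^{-1}$ is constant and bounded, and $\sum_xV(x)=O(R^2m^2)$. Moreover $K-K_0$ has rank $O(R^2m^2)$. Hence $\operatorname{tr}X=O(R^2m^2)$, and (6.2) completes the proof. ∎

*Proof of Proposition 6.1.* Join the two monomers belonging to each $j$ by the cut of a translated admissible path. The vector $x_r-x_0$ lies in $[2D,4D]^2$, so indeed $\eta\in[\frac13,\frac23]$, and $4D\le r\le8D$.

Removing a monomer merges three hexagons into a face with twelve sides. Reverse the signs of the edges in the cuts. Then each such face has one negative edge, and each hexagon has an even number. This is Kasteleyn's sign condition.

By Kasteleyn's theorem on the torus (see [CR], [KOS]), the modulated partition function $Z_\mu(S,S')$ is half of a signed sum of four determinants, one for each boundary condition. It is also at least the modulus of each of them. So it suffices to estimate these determinants.

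Let $\mathbf B$ and $\mathbf W$ be the sets of all vertices $b_{x_i}$ and $w_{x_i+\mathbf 1}$, $0\le i\le r$, over all $n$ paths. Let $\iota_{\mathbf B}$ and $\iota_{\mathbf W}$ be the corresponding coordinate inclusions. Let $\mathcal M$ be the matrix $\iota_{\mathbf W}^*(K+V)^{-1}\iota_{\mathbf B}$, with $1/(2\omega)$ subtracted from the entry of each cut edge of weight $\omega$. We claim that the determinant in question has modulus

$$|\det(K+V)|\;|\det\mathcal M|\prod_{\text{cut edges}}2\omega.\tag{6.3}$$

Indeed, let $\Theta$ be the $\mathbf B\times\mathbf W$ matrix with entry $-2\omega$ at each cut edge, entry $y$ at each pair of monomers, and zeros elsewhere. It has one nonzero entry in each row and column, and

$$\det(K+V+\iota_{\mathbf B}\Theta\iota_{\mathbf W}^*)=\det(K+V)\,\det\Theta\,\det\big(\Theta^{-1}+\iota_{\mathbf W}^*(K+V)^{-1}\iota_{\mathbf B}\big).$$

Comparing the coefficients of $y^n$ gives (6.3).

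Let $\mathcal M_0$ be the direct sum of the $n$ matrices (4.1). We will show that

$$\log|\det\mathcal M|=\log|\det\mathcal M_0|+O(n).\tag{6.4}$$

Let $\Pi$ be the multiplier obtained by rescaling a fixed smooth bump function, so that it equals 1 within distance $m$ of $\pm k^*$ and vanishes beyond distance $2m$. Let $G_1$ be the multiplier $(1-\Pi)/\hat K$. The convolution kernels satisfy

$$|\Pi^2(x)|\le\frac{Cm^2}{(1+m|x|)^4},\qquad|G_1(x)|\le\frac{C}{(1+|x|)(1+m|x|)^4},\qquad|G_1^*G_1(x)|\le\frac{C\mathcal L}{(1+m|x|)^4}.\tag{6.5}$$

The first bound follows by integration by parts. For the others, split the multipliers smoothly into $O(\mathcal L)$ pieces, at dyadic distances $\delta\ge m$ from $\pm k^*$. A piece of $G_1$ has kernel at most $C\delta(1+\delta|x|)^{-6}$, and a piece of $G_1^*G_1$ has kernel at most $C(1+\delta|x|)^{-4}$. The kernels on the torus are signed periodizations of those on $\mathbb Z^2$, so (6.5) holds there with the torus distance.

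A disc of radius $1/m$ contains at most $CD/(m\ell)^2$ vertices of $\mathbf B\cup\mathbf W$. Let $J$ be any of the maps $\Pi\iota$, $mG_1\iota$, $mG_1^*\iota$, where $\iota$ is $\iota_{\mathbf B}$ or $\iota_{\mathbf W}$. Bounding the row sums and the trace of $J^*J$ by (6.5), we obtain

$$\|J\|^2\le C\mathcal LD/\ell^2,\qquad\|J\|_2^2\le C\mathcal Lm^2Dn.\tag{6.6}$$

Since $KG_1=G_1K=I-\Pi$, we have

$$(K+V)^{-1}=G_1+G_1(\Pi-VG_1)+(\Pi-G_1V)(K+V)^{-1}(\Pi-VG_1).\tag{6.7}$$

Accordingly $\mathcal M-\mathcal M_0=E_1+E_2+E_3$, where the three terms are as follows.

The matrix $E_1$ comes from the last two terms of (6.7). By Lemma 6.2 and $\|V\|\le Cm$, it is a sum of a bounded number of products $m^{-1}J_1^*YJ_2$, with $J_1,J_2$ as in (6.6) and $\|Y\|\le C$. Hence

$$\|E_1\|\le\frac{C\mathcal LD}{m\ell^2}\le C\mathcal L^{-5/2},\qquad\|E_1\|_1\le C\mathcal LmDn\le C\mathcal L^{-7/2}n.$$

The matrix $E_2$ consists of the diagonal blocks of $G_1-G$. Up to an error that vanishes as $R\to\infty$, its entries are $-(2\pi)^{-2}\int e^{ik\cdot y}\,\Pi/\hat K\,dk$. Each block is thus an integral of matrices of rank one, and $\int|\Pi/\hat K|\le Cm$. So each block has trace norm at most $CmD\le C\mathcal L^{-9/2}$.

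The matrix $E_3$ consists of the off-diagonal blocks of $G_1$. The paths belonging to $j$ and $j'$ are at distance at least $c\ell|j-j'|$. By (6.5), bounding row and column sums for the first estimate,

$$\|E_3\|\le\frac{CD}{m\ell^2}\le C\mathcal L^{-7/2},\qquad\|E_3\|_2^2\le Cn\,\frac{D^2}{\ell^2}\,\mathcal L\le C\mathcal L^{-7}n.$$

Put $X=\mathcal M_0^{-1}(E_1+E_2+E_3)$. By Proposition 4.1, $\|\mathcal M_0^{-1}\|\le C\mathcal L^2$. Therefore $\|X\|\le C\mathcal L^{-1/2}\le\frac12$ and $\|X\|_2^2\le Cn$. As $\mathcal M_0$ is block diagonal, $E_3$ does not contribute to the trace, so $|\operatorname{tr}X|\le Cn$. Now (6.4) follows from (6.2).

By (6.3), (6.4), Lemma 6.2 and Proposition 4.1, the function $\Psi(\mu)=\log Z_\mu(S,S')$ equals $R^2p(a)-\frac n2\log D+O(n)$ at $\mu=-m$, $m$ and $2m$. It is the logarithm of a positive combination of exponentials in $\mu$, and so it is convex. Therefore

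$$2\Psi(m)-\Psi(2m)\le\Psi(0)\le\tfrac12\big(\Psi(m)+\Psi(-m)\big),$$

which proves (6.1). ∎

## 7. The asymptotics of the pressure and of the entropy

*Proof of Theorem 1.1.* Let $L_0=\lfloor c_1z^{-2/3}\rfloor$, and take $L$ from Proposition 3.1. If the constant $c_1$ is small enough, the hypothesis of Lemma 2.2 holds for all large $R$. Hence

$$P(a,z)\le p(a)+CL^{-2}\le p(a)+Cz^{4/3}.$$

For the lower bound we keep the notation of Section 6, and consider the torus $\mathbb T$ with all three periods equal to $R$. For each $k\in\mathbb Z_R$ and each $j$, choose a point

$$y_{k,j}\in\ell j+3Dk\mathbf 1+[0,D)^2.$$

This can be done in $D^{2nR}$ ways. For each $k$ choose a matching of one layer, with black monomers at the points $y_{k,j}$ and white monomers at the points $y_{k+1,j}$. By Proposition 6.1, these matchings have total weight at least $e^{R^2p(a)}(cD^{-1/2})^n$ for each $k$.

In the dimer model, place the $k$th matching in layer $k$, and add the bridges $b^{k}_yw^{k-1}_y$ for $y=y_{k,j}$. The result is a perfect matching of $\mathbb T$.

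In the ice model, place the $k$th matching in layer $-k$, and add the edge $b_yw_y$ at the position $y$ of each of its monomers. The vertices of degree 2 are then precisely the ends of the bridges $b_y^{-k}w_y^{-k-1}$ with $y=y_{k+1,j}$. Adding all the other bridges gives an ice configuration.

In both cases there are $nR$ defects, and the configuration determines all the choices made. We obtain

$$\frac{\log Z_{\mathbb T}}{|\mathbb T|}\ge p(a)+\frac1{\ell^2}\log\big(c\,zD^{3/2}\big).\tag{7.1}$$

Let $R\to\infty$, and take the least $\ell$, among those to which Section 6 applies, for which $czD^{3/2}\ge e$. Then $\ell\le Cz^{-2/3}\log^4(1/z)$. This proves the lower bound on $P$.

Finally, convexity of $P$ in $\log z$ gives

$$\frac{P(a,z)-P(a,z^2)}{\log(1/z)}\le\rho(a,z)\le P(a,ez)-P(a,z).$$

The bounds on $\rho$ now follow from those on $P$. ∎

*Proof of Theorem 1.2.* We use the following facts on lozenge tilings [CKP], [KOS]. Write $t\cdot\log a=\sum t_i\log a_i$. For $t$ in the face,

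$$\operatorname{ent}(t)+t\cdot\log a\le p(a),\tag{7.2}$$

with equality when $a_i$ is proportional to $\sin\pi t_i$. This proportionality matches the points of the open face with the liquid weights, up to scaling. In particular, for liquid $a$ there is an invariant measure without bridges for which $h+U=p(a)$.

Put $\rho=\varepsilon/2$. On the plane $\sum t_i=1$ define the concave function $\Phi_\varepsilon(t)=\operatorname{ent}((1-\varepsilon)t)$, wherever $(1-\varepsilon)t$ lies in the octahedron. A measure with mean current $(1-\varepsilon)t$ has density of defects exactly $\rho$, and its density of layer edges of weight $a_i$ is $t_i+O(\varepsilon)$. So for such a measure

$$U(\mu)=t\cdot\log a+\rho\log z+O(\varepsilon).$$

Apply Lemma 2.1 and Theorem 1.1 with $z=\rho^{3/4}$ and $a_i=\sin\pi t_i$. This gives

$$\Phi_\varepsilon(t)\le\operatorname{ent}(t)+\frac34\rho\log\frac1\rho+C\varepsilon,\tag{7.3}$$

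which is the upper bound in (1.6).

For the lower bound, let $a$ be liquid and $\ell=\lfloor\rho^{-1/2}\rfloor$. Take the dimer configurations used for (7.1), with probabilities proportional to their weights. Average over translations and pass to a local limit as $R\to\infty$. The resulting measure has density of defects $\ell^{-2}$. With $U$ evaluated at $z=1$, it satisfies

$$h+U\ge p(a)+\ell^{-2}\log(cD^{3/2}).$$

Mix it, in proportion $\rho\ell^2$, with the measure without bridges mentioned above. The mixture has density of defects $\rho$. Since entropy is affine and $\log D=\frac12\log\frac1\rho-4\log\log\frac1\rho+O(1)$, we get

$$\sup_{t'}\big(\Phi_\varepsilon(t')+t'\cdot\log a\big)\ge p(a)+\frac34\rho\log\frac1\rho-6\rho\log\log\frac1\rho-C\varepsilon,\tag{7.4}$$

uniformly on compact sets of liquid weights.

It remains to choose $a$ so that this supremum is attained at the given point $t$. By concavity, $\Phi_\varepsilon(t)\ge(1-\varepsilon)\operatorname{ent}(t)$. Together with (7.3), this shows that the concave functions $\Phi_\varepsilon$ converge on the open face to the smooth function (1.5). Hence their supergradients converge to its gradient, uniformly on compact subsets.

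Choose $a$, normalized by $\sum a_i=1$, so that $-\log a$ represents a supergradient of $\Phi_\varepsilon$ at $t$. As $\varepsilon\to0$, these weights converge to the normalized vector $(\sin\pi t_i)$, uniformly for $t$ in a compact set. They therefore remain in a compact set of liquid weights, and (7.4) applies. Its supremum is attained at $t'=t$, so by (7.2),

$$\Phi_\varepsilon(t)\ge\operatorname{ent}(t)+\frac34\rho\log\frac1\rho-6\rho\log\log\frac1\rho-C\varepsilon.$$

Since $\rho=\varepsilon/2$, this and (7.3) give (1.6). ∎
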